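\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{latexsym,amsfonts,amsmath,enumerate,amsthm,amssymb}
\title{\sc {\huge A short proof of the classification of polyhedral {H}ilbert isometries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\epsilon=\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

{\sc Abstract.-} We give a short, self-contained proof of the theorem of
Lemmens and Walsh that a polyhedral Hilbert geometry has isometries other than
collineations exactly when it is a simplex of dimension at least two. Their
description of the isometry group of the simplex comes from the same argument.
The distance is expressed through finitely many analytic functions, the
logarithms of the ratios of the facet functionals. We show that an isometry
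permutes these functions up to constants, and then apply unique factorisation.
The proof uses no horofunctions and no geodesics. \\
\mbox{}

{\sc AMS Classification (2020):} 53C60, 22F50, 52B11

\section{Introduction}\label{sec:1}

In 1895, Hilbert~\cite{Hil} extended Klein's construction of hyperbolic space
to an arbitrary non-empty bounded open convex set $X\subseteq\mathbb{R}^n$,
$n\geq 1$. Given distinct points $x,y\in X$, prolong the segment between them
until it meets $\partial X$, at $x'$ beyond $x$ and at $y'$ beyond $y$, and put
\begin{equation}\label{eq:1.1}
d_X(x,y)=\log\frac{|x'y|\,|y'x|}{|x'x|\,|y'y|}.
\end{equation}
With $d_X(x,x)=0$, this defines the \emph{Hilbert metric}, and the metric space
$(X,d_X)$ is a \emph{Hilbert geometry}. It is \emph{polyhedral} if $X$ is cut
out by finitely many strict affine inequalities.

Ellipsoids give back hyperbolic space, whereas simplices give normed spaces.
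The $n$-simplex corresponds~\cite{Nu} to
$V=\mathbb{R}^{n+1}/\mathbb{R}(1,\ldots,1)$ with the \emph{variation norm}
\[
\|v\|_{\mathrm{var}}=\max_i v_i-\min_j v_j.
\]

Write $\mathrm{Isom}(X)$ for the group of isometries of $(X,d_X)$; throughout,
isometries are understood to be surjective. The quotient in~(\ref{eq:1.1}) is a
cross-ratio. Hence $\mathrm{Isom}(X)$ contains the group $\mathrm{Coll}(X)$ of
those collineations (projective transformations) of
$\mathbb{P}^n\supseteq\mathbb{R}^n$ that carry $X$ onto itself. De la
Harpe~\cite{dlH} asked when this inclusion is an equality, and showed that it is
for strictly convex domains and for quadrilaterals, but not for triangles.
Lemmens and Walsh~\cite{LW} answered the question for all polyhedra with the two
theorems below. Our purpose is to give a simpler proof of them.

\begin{theorem}\label{thm:1.1}
A polyhedral Hilbert geometry $(X,d_X)$ satisfies
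\[
\mathrm{Isom}(X)\neq\mathrm{Coll}(X)
\]
precisely when $X$ is an open simplex of dimension $n\geq 2$.
\end{theorem}

To state the result in the exceptional case, we let $\mathbb{R}^n\cong V$ act on
$V$ by translations, the symmetric group $\sigma_{n+1}$ by permuting
coordinates, and $\rho$ by $v\mapsto -v$.

\begin{theorem}\label{thm:1.2}
For an open simplex $X$ of dimension $n\geq 2$,
\[
\mathrm{Coll}(X)\cong\mathbb{R}^n\rtimes\sigma_{n+1}
\quad\mbox{and}\quad
\mathrm{Isom}(X)\cong\mathbb{R}^n\rtimes
\big(\sigma_{n+1}\times\langle\rho\rangle\big),
\]
and the first group has index two in the second.
\end{theorem}

The original proof starts from the description of the Busemann points
in~\cite{Wa1}. It computes the detour metric on them, studies how isometries act
on the resulting parts of the horoboundary, and recovers a collineation by
induction on the dimension. Walsh~\cite{Wa2} later determined the isometry group
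of every finite-dimensional Hilbert geometry, again by means of the
horoboundary. Speer~\cite{Sp} showed that $\mathrm{Coll}(X)$ always has index at
most two, by a study of uniquely geodesic lines and their end-points. In the
plane there is a short proof by Matveev and Troyanov~\cite{MT}, which combines
unique geodesics with a theorem of Prenowitz on webs.

We use none of these results. Let $\ell_1,\ldots,\ell_N$ be the affine functions
defining the facets of $X$. Near a generic pair of points, the distance is the
increment of a single function $\log(\ell_i/\ell_j)$, so an isometry must match
such functions locally. At every point there are enough of them to serve as
coordinates. The isometry is therefore real analytic, and the local matching is
global. It follows that, projectively and up to order and scale, the isometry
either preserves all the $\ell_i$ or replaces them all by their reciprocals. In
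the first case it is a collineation. The second case forces a simplex, because
the functions $1/\ell_i$ are linearly independent. Apart from basic facts about
polytopes, we need only the inverse function theorem, the identity theorem for
analytic functions, and unique factorisation of polynomials.

Several ingredients are borrowed. The formula for $d_X$ in Section~\ref{sec:2}
is the well-known polyhedral case of Birkhoff's version of the metric;
see~\cite{Bi} and~\cite[Section~3.2]{LN}. Proving that an isometry is regular by
using distance functions as coordinates is a standard route to the
Myers--Steenrod theorem~\cite{MS}; see~\cite{AK} for Finsler manifolds. The
combinatorial step in Theorem~\ref{thm:3.2} is in essence the classical
determination of the automorphisms of the root system $A_{N-1}$. The division of
the isometries into two types goes back to~\cite{LW,Wa2}, and the normal form we
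obtain is known for simplices, even infinite-dimensional ones~\cite{LRW}. What
appears to be new is the passage from local to global in
Proposition~\ref{prop:3.1}, which takes the place of all analysis at infinity.

\section{The Hilbert metric in terms of facets}\label{sec:2}

Let $X\subseteq\mathbb{R}^n$ be a bounded open polyhedron with closed facets
$F_1,\ldots,F_N$. For each $i$, choose an affine function $\ell_i$ that is
positive on $X$ and vanishes on $F_i$. We call these the \emph{facet
functionals}. They are pairwise non-proportional, and at a relative interior
point of $F_i$ only $\ell_i$ vanishes. As $X$ is bounded, they span the
$(n+1)$-dimensional space of affine functions. Thus $N\geq n+1$, and equality
means that $X$ is a simplex.

Consider the following finite set of real analytic functions on $X$:
\[
\mathcal{H}_X=\{\log(\ell_i/\ell_j)\colon i\neq j\}.
\]
We say that $h\in\mathcal{H}_X$ is \emph{dominant} at $(x,y)\in X\times X$ if
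\[
h(x)-h(y)>h'(x)-h'(y)\mbox{\quad for all }h'\in\mathcal{H}_X\setminus\{h\}.
\]
This is an open condition on $(x,y)$. A pair at which some function is dominant
is called \emph{regular}.

\begin{lemma}\label{lem:2.1}
For all $x,y\in X$,
\begin{equation}\label{eq:2.1}
d_X(x,y)=\max_{h\in\mathcal{H}_X}\big(h(x)-h(y)\big).
\end{equation}
Moreover, every $h\in\mathcal{H}_X$ is dominant at some pair, and for every
$x\in X$ the points $y$ with $(x,y)$ regular are dense in $X$.
\end{lemma}
\begin{proof}
Formula~(\ref{eq:2.1}) is trivial if $x=y$. Otherwise, $x=ty+(1-t)x'$ with
$t=|x'x|/|x'y|$, and so $\ell_j(x)=t\ell_j(y)+(1-t)\ell_j(x')$. This and the
analogous identity at $y$ give
\[
\frac{\ell_j(y)}{\ell_j(x)}\leq\frac{|x'y|}{|x'x|}
\mbox{\quad and\quad}
\frac{\ell_i(x)}{\ell_i(y)}\leq\frac{|y'x|}{|y'y|},
\]
with equality exactly when $x'\in F_j$ and when $y'\in F_i$, respectively. So
$h=\log(\ell_i/\ell_j)$ satisfies $h(x)-h(y)\leq d_X(x,y)$, with equality if and
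only if $x'\in F_j$ and $y'\in F_i$. Such indices exist, and they are distinct
because $d_X(x,y)>0$. This proves~(\ref{eq:2.1}).

Given $i\neq j$, take $x'$ and $y'$ in the relative interiors of $F_j$ and
$F_i$, respectively. No facet functional vanishes at both points, so the open
segment between them lies in $X$. By the equality case above,
$\log(\ell_i/\ell_j)$ is dominant at $(x,y)$ whenever $x',x,y,y'$ are distinct
and lie in this order on the segment.

In particular, for distinct $h,h'\in\mathcal{H}_X$ the analytic function $h-h'$
is not constant, so its level set through $x$ is closed and nowhere dense. If
$y$ avoids these finitely many level sets, then the numbers $h(x)-h(y)$ are all
different, and $(x,y)$ is regular.
\end{proof}

By~(\ref{eq:2.1}) the function $d_X$ is continuous, and by~(\ref{eq:1.1}) we
have $d_X(x,y)\geq\log(1+|xy|/\mathrm{diam}\,X)$. So $d_X$ induces the usual
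topology on $X$, and isometries are homeomorphisms.

For $x\in X$, let $\mathcal{H}_X(x)$ be the set of functions that are dominant
at $(x,y)$ for at least one $y\in X$.

\begin{lemma}\label{lem:2.2}
For every $x\in X$, there are $n$ functions in $\mathcal{H}_X(x)$ that form an
analytic coordinate system near $x$.
\end{lemma}
\begin{proof}
The identity
\[
d_X(x,y)=\max_{h\in\mathcal{H}_X(x)}\big(h(x)-h(y)\big)
\]
holds when $(x,y)$ is regular, and hence for all $y\in X$ by density and
continuity. Suppose that $v\in\mathbb{R}^n$ satisfies $Dh(x)v=0$ for all
$h\in\mathcal{H}_X(x)$, and write $\ell_i(x+tv)=(1+\alpha_it)\ell_i(x)$. If
$h=\log(\ell_i/\ell_j)$ belongs to $\mathcal{H}_X(x)$, then
$\alpha_i-\alpha_j=Dh(x)v=0$, so that $h(x+tv)=h(x)$ for small $t$. Therefore
$d_X(x,x+tv)=0$, and $v=0$. Thus $n$ of the differentials $Dh(x)$ with
$h\in\mathcal{H}_X(x)$ are linearly independent, and the analytic inverse
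function theorem applies.
\end{proof}

\section{Isometric actions on facet functionals}\label{sec:3}

In this section and the next, $g\colon X\to Y$ is an isometry between polyhedral
Hilbert geometries in $\mathbb{R}^n$. We denote the facet functionals of $X$ by
$\ell_1,\ldots,\ell_N$ and those of $Y$ by $m_1,\ldots,m_M$.

\begin{proposition}\label{prop:3.1}
The isometry $g$ is real analytic. For each $k\in\mathcal{H}_Y$ there exists
$h\in\mathcal{H}_X$ such that $k\circ g-h$ is constant on $X$.
\end{proposition}
\begin{proof}
Let $p\in X$ and $k\in\mathcal{H}_Y(g(p))$. The points $z\in X$ such that $k$ is
dominant at $(g(p),g(z))$ form a non-empty open set. By Lemma~\ref{lem:2.1}, we
can choose $z$ in this set so that some $h\in\mathcal{H}_X$ is dominant at
$(p,z)$. Since dominance is an open condition, for all $x$ near $p$ we have
\begin{equation}\label{eq:3.1}
k(g(x))-k(g(z))=d_Y(g(x),g(z))=d_X(x,z)=h(x)-h(z).
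\end{equation}
In particular, $k\circ g$ is analytic near $p$ for every
$k\in\mathcal{H}_Y(g(p))$. By Lemma~\ref{lem:2.2}, these functions $k$ include
an analytic coordinate system near $g(p)$, so $g$ is analytic near $p$. As $p$
was arbitrary, $g$ is analytic on $X$.

Now let $k\in\mathcal{H}_Y$. By Lemma~\ref{lem:2.1}, it lies in
$\mathcal{H}_Y(g(p))$ for some $p\in X$, and~(\ref{eq:3.1}) provides
$h\in\mathcal{H}_X$ such that $k\circ g-h$ is constant near $p$. This function
is analytic on the connected set $X$, so it is constant everywhere.
\end{proof}

Pick a point $o\in X$, and scale the facet functionals so that $\ell_i(o)=1$ and
$m_a(g(o))=1$ for all $i$ and $a$. The constants in Proposition~\ref{prop:3.1}
are then zero.

\begin{theorem}\label{thm:3.2}
We have $M=N$, and there exist a permutation $\pi$ of $\{1,\ldots,N\}$, a sign
$\epsilon\in\{1,-1\}$, and a function $\lambda\colon X\to(0,\infty)$ such that
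\begin{equation}\label{eq:3.2}
m_a(g(x))=\lambda(x)\,\ell_{\pi(a)}(x)^{\epsilon}
\mbox{\quad for all $x\in X$ and all $a$.}
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:3.1}, for each $a\geq 2$ there are indices
$i(a)\neq j(a)$ with
\[
\frac{m_a}{m_1}\circ g=\frac{\ell_{i(a)}}{\ell_{j(a)}}.
\]
If $a,b\geq 2$ are distinct, the same proposition gives $r$ and $s$ with
\[
\frac{\ell_{i(a)}\,\ell_{j(b)}}{\ell_{j(a)}\,\ell_{i(b)}}
=\frac{m_a}{m_b}\circ g=\frac{\ell_r}{\ell_s}.
\]
The two outer terms agree on an open set, and hence as rational functions. The
$\ell_i$ are pairwise non-proportional irreducible polynomials, so by unique
factorisation a factor must cancel on the left. That is,
\begin{equation}\label{eq:3.3}
i(a)=i(b)\mbox{\quad or\quad}j(a)=j(b).
\end{equation}
It follows that one of the maps $i$ and $j$ is constant. Indeed, suppose that
$i(a)\neq i(b)$. Then $j(a)=j(b)$. Every $i(c)$ differs from $i(a)$ or from
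$i(b)$, so~(\ref{eq:3.3}) gives $j(c)=j(a)$.

If $j$ is constant, let $\pi(1)$ be its value, and put $\pi(a)=i(a)$ for
$a\geq 2$ and $\epsilon=1$. Otherwise, let $\pi(1)$ be the value of $i$, and put
$\pi(a)=j(a)$ for $a\geq 2$ and $\epsilon=-1$. In both cases~(\ref{eq:3.2})
holds with $\lambda=(m_1\circ g)/\ell_{\pi(1)}^{\epsilon}$. The $m_a$ are
distinct functions on $Y=g(X)$, so $\pi$ is injective and $M\leq N$. The same
argument for $g^{-1}$ gives $N\leq M$.
\end{proof}

\section{Isometries that preserve or invert the facet functionals}\label{sec:4}

It remains to examine the two signs in~(\ref{eq:3.2}).

\begin{theorem}\label{thm:4.1}
If~(\ref{eq:3.2}) holds with $\epsilon=1$, then $g$ is a collineation.
\end{theorem}
\begin{proof}
Identify $\mathbb{R}^n$ with the hyperplane $\{1\}\times\mathbb{R}^n$ of
$\mathbb{R}^{n+1}$, so that affine functions become linear forms. Since the
$m_a$ span the space of linear forms, there are vectors
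$w_a\in\mathbb{R}^{n+1}$ such that $u=\sum_a m_a(u)w_a$ for all
$u\in\mathbb{R}^{n+1}$. Taking $u=g(x)$ gives
\[
g(x)=\lambda(x)Ax,\mbox{\quad where }Ax=\sum_a\ell_{\pi(a)}(x)\,w_a.
\]
The image of the linear map $A$ contains $Y$, which spans $\mathbb{R}^{n+1}$. So
$A$ is invertible, and $g$ is the restriction of the collineation it induces.
\end{proof}

\begin{theorem}\label{thm:4.2}
If~(\ref{eq:3.2}) holds with $\epsilon=-1$, then $X$ and $Y$ are simplices.
\end{theorem}
\begin{proof}
A linear relation $\sum_a c_am_a=0$ yields $\sum_a c_a/\ell_{\pi(a)}=0$ on $X$.
Fix $b$, and let $x\in X$ tend to a relative interior point of $F_{\pi(b)}$.
Then $1/\ell_{\pi(b)}(x)$ tends to infinity while the other reciprocals stay
bounded, so $c_b=0$. Thus the $m_a$ are linearly independent, and $M=N=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
Let $g\in\mathrm{Isom}(X)\setminus\mathrm{Coll}(X)$. By Theorems~\ref{thm:3.2}
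and~\ref{thm:4.1}, equation~(\ref{eq:3.2}) holds with $\epsilon=-1$, and so $X$
is a simplex by Theorem~\ref{thm:4.2}. If $n=1$, then $N=2$ and
$(1/\ell_1,1/\ell_2)=(\ell_2,\ell_1)/(\ell_1\ell_2)$. After changing $\pi$ and
$\lambda$, equation~(\ref{eq:3.2}) would then hold with $\epsilon=1$, making $g$
a collineation. Hence $n\geq 2$.

The converse is part of Theorem~\ref{thm:1.2}, to which we now turn.
\end{proof}

\section{The isometry group of the simplex}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
The facet functionals $\ell_1,\ldots,\ell_{n+1}$ of the simplex $X$ are
homogeneous coordinates on $\mathbb{P}^n$, and $X$ consists of the points whose
coordinates can all be taken positive. The map
\[
x\mapsto(\log\ell_1(x),\ldots,\log\ell_{n+1}(x))
\]
therefore induces a bijection from $X$ to $V$. By~(\ref{eq:2.1}), it is an
isometry onto $(V,\|\cdot\|_{\mathrm{var}})$, and we use it to identify the two
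spaces. Taking logarithms in~(\ref{eq:3.2}), we see that every isometry has the
form
\begin{equation}\label{eq:5.1}
v\mapsto\epsilon Pv+c,\mbox{\quad with $\epsilon=\pm1$, $P\in\sigma_{n+1}$, and
$c\in V$,}
\end{equation}
where $c$ accounts for the scaling of the facet functionals. Conversely, each of
these maps clearly preserves distances in $V$.

Those with $\epsilon=1$ permute and rescale the homogeneous coordinates, so they
are collineations. On the other hand, $\rho$ acts on $X$ by
\[
[x_1:\cdots:x_{n+1}]\mapsto[1/x_1:\cdots:1/x_{n+1}].
\]
As $x$ tends to any relative interior point of $F_1$, its image tends to the
vertex $[1:0:\cdots:0]$. Since $n\geq 2$, there is more than one such point, so
$\rho$ does not extend to a homeomorphism of $\mathbb{P}^n$ and is not a
collineation. The same is then true of every map~(\ref{eq:5.1}) with
$\epsilon=-1$, as it is the composition of $\rho$ with a collineation.

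Thus $\mathrm{Coll}(X)$ is the subgroup $V\rtimes\sigma_{n+1}$ given by
$\epsilon=1$, and it has index two. Finally, $\rho$ commutes with $\sigma_{n+1}$
and does not belong to it, so the linear parts of the maps~(\ref{eq:5.1}) form
the direct product $\sigma_{n+1}\times\langle\rho\rangle$.
\end{proof}

We end by relating the argument to the general theory. Put
$G(x)=g(x)/\lambda(x)$ for $x\in X$, and extend $G$ to the cone over $X$ so that
it is homogeneous of degree $\epsilon$. Then~(\ref{eq:3.2}) reads
$m_a\circ G=\ell_{\pi(a)}^{\epsilon}$. So $G$ preserves Birkhoff's gauge
$\max_i\ell_i(x)/\ell_i(y)$ when $\epsilon=1$, and exchanges its two arguments
when $\epsilon=-1$. Theorem~\ref{thm:3.2} thus recovers the polyhedral case of
Walsh's theorem~\cite{Wa2} that every Hilbert isometry comes from a
gauge-preserving or gauge-reversing map. Our proof depends on the finiteness of
$\mathcal{H}_X$, and does not give that theorem for other convex domains.

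\begin{thebibliography}{99}
\footnotesize

\bibitem{AK} B.~Aradi and D.~Cs.~Kert\'esz, Isometries, submetries and distance
coordinates on Finsler manifolds. arXiv:1406.5331, 2014.

\bibitem{Bi} G.~Birkhoff, Extensions of Jentzsch's theorem.
\emph{Trans. Amer. Math. Soc.} \textbf{85} (1957), 219--227.

\bibitem{dlH} P.~de~la~Harpe, On Hilbert's metric for simplices. In
\emph{Geometric group theory, Vol.~1 (Sussex, 1991)}, London Math. Soc. Lecture
Note Ser. \textbf{181}, Cambridge Univ. Press, 1993, 97--119.

\bibitem{Hil} D.~Hilbert, Ueber die gerade Linie als k\"urzeste Verbindung
zweier Punkte. \emph{Math. Ann.} \textbf{46} (1895), 91--96.

\bibitem{LN} B.~Lemmens and R.~Nussbaum, Birkhoff's version of Hilbert's metric
and its applications in analysis. In \emph{Handbook of Hilbert geometry},
European Math. Soc., Z\"urich, 2014. arXiv:1304.7921.

\bibitem{LRW} B.~Lemmens, M.~Roelands, and M.~Wortel, Isometries of infinite
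dimensional Hilbert geometries. \emph{J. Topol. Anal.} \textbf{10} (2018).
arXiv:1405.4147.

\bibitem{LW} B.~Lemmens and C.~Walsh, Isometries of polyhedral Hilbert
geometries. \emph{J. Topol. Anal.} \textbf{3} (2011), 213--241. arXiv:0904.3306.

\bibitem{MT} V.~S.~Matveev and M.~Troyanov, Isometries of two dimensional
Hilbert geometries. \emph{Enseign. Math.} (2) \textbf{61} (2015), 453--460.

\bibitem{MS} S.~B.~Myers and N.~E.~Steenrod, The group of isometries of a
Riemannian manifold. \emph{Ann. of Math.} (2) \textbf{40} (1939), 400--416.

\bibitem{Nu} R.~D.~Nussbaum, Hilbert's projective metric and iterated nonlinear
maps. \emph{Mem. Amer. Math. Soc.} \textbf{75} (1988), no.~391.

\bibitem{Sp} T.~Speer, Isometries of the Hilbert metric. arXiv:1411.1826, 2014.

\bibitem{Wa1} C.~Walsh, The horofunction boundary of the Hilbert geometry.
\emph{Adv. Geom.} \textbf{8} (2008), 503--529.

\bibitem{Wa2} C.~Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson
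isometries. \emph{Geom. Topol.} \textbf{22} (2018), 55--104. arXiv:1312.7871.

\end{thebibliography}

\end{document}
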